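\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\newtheorem{prob}{Problem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\C{\mathbb{C}}
\newcommand\cA{\mathcal{A}}
\newcommand\cP{\mathcal{P}}
\newcommand\cE{\mathcal{E}}
\newcommand\cF{\mathcal{F}}
\newcommand\cG{\mathcal{G}}
\newcommand\one{\mathbf{1}}
\newcommand\eps{\varepsilon}
\newcommand\jp{\langle p\rangle}
\newcommand\tG{\widetilde\Gamma}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Existence of vortices and solitary waves in BCS theory}
\author{Claude}
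\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Bogoliubov--de Gennes equations of a neutral Fermi superfluid have
self-consistent vortices of every degree, as well as dark solitons. For radial Schwartz
pair potentials with nonpositive Fourier transform and negative mean, this holds at every
temperature below the critical one, including zero. At zero temperature in three dimensions
we also construct solitary waves for almost every small speed. We solve truncated problems
and remove the truncation using bounds based on an entropy inequality of Frank, Hainzl,
Seiringer and Solovej ({\it J. Amer. Math. Soc.} 25:667--713, 2012).
\end{abstract}

\section{Introduction}
\subsection{Overview}

BCS theory is the standard mean-field model of paired fermions, introduced in 1957 by
Bardeen, Cooper and Schrieffer \cite{BCS}. Its inhomogeneous states are governed by the
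Bogoliubov--de Gennes (BdG) equations. Unlike Ginzburg--Landau theory, these equations
are meant to apply all the way down to zero temperature.

Caroli, de Gennes and Matricon \cite{CGM} studied the spectrum of a vortex in this model in
1964, taking the vortex profile as given. Self-consistent vortices and dark solitons have
since been computed numerically \cite{GS,SPS,ADPS}, and solitons, vortex rings and vortex
lines have been observed in Fermi gases \cite{KMYZ}. Our aim is to prove that solutions of
these kinds exist.

Let $d\le3$, $p=-i\nabla$ and $h=p^2-\mu$, where $\mu\in\R$ is the chemical potential.
Following \cite{BLS,HS}, a \textit{state} is a self-adjoint operator on
$L^2(\R^d)\oplus L^2(\R^d)$ of the form
\[
\Gamma=\begin{pmatrix}\gamma&\alpha\\ \bar\alpha&1-\bar\gamma\end{pmatrix},
\qquad 0\le\Gamma\le1 .
\]
The bar denotes complex conjugation of the kernel, so $\alpha(x,y)=\alpha(y,x)$.
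The \textit{density} is $\rho(x)=\gamma(x,x)$. Given a pair potential $V$, set
\[
H_\Gamma=\begin{pmatrix}h&\Delta\\ \bar\Delta&-h\end{pmatrix},
\qquad \Delta(x,y)=2V(x-y)\alpha(x,y).
\]
The BdG equation at temperature $T\ge0$ is
\begin{equation}\label{bdg}
\Gamma=f_T(H_\Gamma),\qquad f_T(t)=(1+e^{t/T})^{-1}.
\end{equation}
At $T=0$, an equation $\Gamma=f_0(H)$ has the usual meaning
$\one(H<0)\le\Gamma\le\one(H\le0)$. At this temperature we also consider
\begin{equation}\label{tw}
\Gamma=f_0(H_\Gamma-cp_1).
\end{equation}
A solution of \eqref{tw} commutes with $H_\Gamma-cp_1$. Hence
$e^{-ictp_1}\Gamma e^{ictp_1}$ is a travelling wave of speed $c$ for the
time-dependent equation $i\partial_t\Gamma=[H_\Gamma,\Gamma]$.

Let $s(t)=-t\log t-(1-t)\log(1-t)$. Formally, a vortex solves the following problem.

\begin{prob}\label{formal}
Minimize
\[
\Tr (h\gamma)-\frac T2\Tr s(\Gamma)+\iint V(x-y)|\alpha(x,y)|^2\,dx\,dy
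\]
among states for which the phase of $\alpha$ has a prescribed winding at infinity.
\end{prob}

{\bf Assumptions on the interaction.} To a real radial function $\Delta_0(p)$ we associate
the Fourier multipliers
\[
E=\sqrt{h^2+\Delta_0^2},\qquad K=\frac{E}{\tanh(E/2T)},\qquad
\gamma_0=\frac12-\frac h{2K},\qquad \alpha_0=-\frac{\Delta_0}{2K},
\]
with $K=E$ if $T=0$. We write $\gamma_0(x-y)$, $\alpha_0(x-y)$ for the kernels,
$\Gamma_0$ for the corresponding state and $\rho_0$ for its density. We assume:
\begin{enumerate}[(H1)]
\item $V$ is a real radial Schwartz function.
\item There is a real radial Schwartz function $\Delta_0\not\equiv0$ such that $\inf K>0$,
and $K+V$ is nonnegative on $L^2(\R^d)$ with null space spanned by the function $\alpha_0$.
\end{enumerate}
The equation $(K+V)\alpha_0=0$ is the BCS gap equation, so $\Gamma_0$ is the homogeneous
solution of \eqref{bdg}. The functions $\gamma_0$ and $\alpha_0$ are Schwartz.
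If $\widehat V\le0$ and $\widehat V(0)<0$, then (H2) holds for \emph{all} $0\le T<T_c$,
where $T_c$ is the critical temperature; see Remark~\ref{r:H2}.

Fix a real radial $u\in C_c^\infty(\R^d)$ with $\langle u,\alpha_0u\rangle\ne0$, supported
in $\{|x|\le r_0\}$. The \textit{order parameter} of a state is
\[
\Psi(X)=\frac{\langle u(\cdot-X),\alpha\,u(\cdot-X)\rangle}{\langle u,\alpha_0u\rangle}.
\]
It equals $1$ for $\Gamma_0$. Since $\|\alpha\|\le1$, $\Psi$ and each of its derivatives
are bounded uniformly over all states.

Write $x=(x',x'')\in\R^m\times\R^{d-m}$. We treat two geometries together:
\begin{enumerate}[(a)]
\item \textit{vortices:} $m=2$, $d\in\{2,3\}$ and $\Theta(x)=((x_1+ix_2)/|x'|)^n$, with
$n\in\Z\setminus\{0\}$;
\item \textit{dark solitons:} $m=1$, $d\in\{1,2,3\}$ and $\Theta(x)=\sgn x_1$.
\end{enumerate}

\begin{theorem}\label{thm:static}
Let $T\ge0$ and assume (H1), (H2). In both cases, equation \eqref{bdg} has a solution of
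bounded density that is invariant under translations in $x''$. Its order parameter is
$\Psi(x)=q(|x'|)\Theta(x)$, where $q$ is real, $q(0)=0$ and $q(r)\to1$ as $r\to\infty$.
Furthermore, for all $R\ge2$,
\begin{equation}\label{asymp}
\iint\limits_{\substack{|x'|,|y'|\le R\\ y''\in[0,1]^{d-m}}}
|\gamma(x,y)-\gamma_0(x-y)|^2+|\alpha(x,y)-\alpha_0(x-y)\Theta(y)|^2\,dx\,dy
\le C(\log R)^{m-1}.
\end{equation}
\end{theorem}

\begin{remark}
For the vortex, the integrand in \eqref{asymp} is invariant under rotations about the axis.
Its integral over $x,y$ in a ball of fixed radius at distance $r$ from the axis is therefore
$O(r^{-1}\log r)$. Thus the whole state, and not only $\Psi$, becomes homogeneous at infinity.
\end{remark}

\begin{remark}\label{r:H2}
The validity of (H2) for $\widehat V\le0$, $\widehat V(0)<0$ is known \cite{HHSS,HS}.
We recall an argument. Write $K^b$ for $K$ with $\Delta_0$ replaced by $b$. For $T<T_c$,
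the operator $K^0+V$ has a negative eigenvalue, by the definition of $T_c$ in \cite{HHSS}.
So does $K^\delta+V$ for a small constant $\delta>0$. In Fourier space $-V$ is convolution
with a function $v\ge0$. By the Perron--Frobenius theorem, the ground state $\phi(p)$ of
$K^\delta+V$ is positive and radial. Scale it so that $b_0:=K^\delta\phi\le v*\phi\le\delta$.

On nonnegative functions, the map $b\mapsto v*(b/K^b)$ is order preserving and bounded by
$\|v\|_1$, and it increases $b_0$. Its iterates converge to a positive radial fixed point
$\Delta_0$, which is Schwartz by bootstrapping. Then $\alpha_0$ is a zero mode of $K+V$
whose Fourier transform has one sign. Hence it is the simple ground state.
\end{remark}

The same estimates lead to fully localized waves that move through the superfluid.

\begin{theorem}\label{thm:waves}
Let $d=3$, $T=0$, and assume (H1), (H2). There is $c_0>0$ such that, for almost every
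$c\in(0,c_0)$, equation \eqref{tw} has a solution $\Gamma\ne\Gamma_0$ with
\begin{equation}\label{local}
\int_{\R^3}|\nabla\Psi|^2+(1-|\Psi|^2)^2+|\Psi-1|^6<\infty,
\end{equation}
for which $\gamma(x,y)-\gamma_0(x-y)$ and $\alpha(x,y)-\alpha_0(x-y)\Psi(y)$ belong to
$L^2(\R^6)$.
\end{theorem}

Such a state is not invariant under any translation, so it is a true solitary wave.

Earlier rigorous work on the stationary equations has mainly treated homogeneous or periodic
states. Hainzl, Hamza, Seiringer and Solovej \cite{HHSS} determined when the gap equation
has a nontrivial solution. Minimality of $\Gamma_0$ among periodic states is studied in
\cite{HS,DGHL}. Near $T_c$, periodic minimizers \cite{FHSS} and critical points \cite{FHO}
are described by Ginzburg--Landau theory, whose vortices are well understood \cite{HH}.
Chenn and Sigal \cite{CS} construct normal states and vortex lattices in a magnetic field.
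In one dimension with linearized dispersion and contact interaction, explicit solitons
are known \cite{DHN}. We know of no earlier existence proof for an isolated vortex of
\eqref{bdg} far from $T_c$, or for a solitary wave of \eqref{tw}.

There are two obstacles to solving Problem~\ref{formal}. The first is that no small
parameter or ordinary differential equation is available. Even with radial symmetry the
unknown is an operator, and $H_\Gamma$ need not have a spectral gap. The second is that a
vortex has infinite energy relative to $\Gamma_0$. A bound on the total energy in a large
container does not prevent the core from growing with the container.

We obtain a local bound by exchanging the central part of a confined minimizer with that of
a periodic trial state. The exchange is nearly free, and it cannot lower the energy of the
minimizer. So the periodic state which receives the unknown core has small energy, and to
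this state we can apply the entropy inequality of \cite{FHSS}. For Theorem~\ref{thm:waves}
we use periodic approximation and Struwe's monotonicity trick \cite{St}, as was done for the
Gross--Pitaevskii equation in \cite{BGS} and \cite{BR} respectively.

\subsection{Symmetry}

We impose the winding through symmetry. Let $\mathsf R_\varphi$ be the rotation of $x'$ by
the angle $\varphi$, and let $\mathsf S_j$ be the reflection $x_j\mapsto-x_j$. A state is
\textit{symmetric} if it commutes with translations in $x''$ and, in case (a),
\[
(\gamma,\alpha)(\mathsf R_\varphi x,\mathsf R_\varphi y)=(\gamma,e^{in\varphi}\alpha)(x,y),
\qquad
(\gamma,\alpha)(\mathsf S_2x,\mathsf S_2y)=(\bar\gamma,\bar\alpha)(x,y).
\]
In case (b) we require instead that $\gamma$ and $\alpha$ be real, with
$(\gamma,\alpha)(\mathsf S_1x,\mathsf S_1y)=(\gamma,-\alpha)(x,y)$.

These conditions say that $\Gamma$ commutes with a group of unitary and antiunitary
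operators. Then $H_\Gamma$ commutes with the same group. They also give
$\Psi=q(|x'|)\Theta$ with $q$ real and $q(0)=0$. Because $q$ is real, only the two values
$q=\pm1$ are favored far from the core.

\subsection{Truncation}

We confine the gas by $U=U_L=(|x'|-L)_+^2$. Let $\Omega=\R^m\times[0,1]^{d-m}$ and
\begin{equation}\label{tau}
\tau(B)=\Tr(\one_\Omega B\one_\Omega),\qquad
\langle\alpha,V\alpha\rangle=\int_\Omega\int_{\R^d}V(x-y)|\alpha(x,y)|^2\,dx\,dy .
\end{equation}

\begin{prob}\label{trunc}
Minimize
\begin{equation}\label{F}
\cF(\Gamma)=\tau((h+U)\gamma)-\frac T2\,\tau(s(\Gamma))+\langle\alpha,V\alpha\rangle
\end{equation}
over the set $\cA_L$ of symmetric states with $\tau((p^2+U+1)\gamma)<\infty$.
\end{prob}

\begin{theorem}\label{thm:trunc}
Problem~\ref{trunc} has a minimizer $\Gamma_L$. It satisfies
$\Gamma_L=f_T(H_{\Gamma_L}+\diag(U,-U))$, and its density is bounded independently of $L$.
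\end{theorem}

\subsection{Strategy and plan of the paper}

The proof of Theorem~\ref{thm:static} has four steps:
\begin{enumerate}
\item Solve Problem~\ref{trunc} and bound the density of the minimizer.
\item Compare the energy of periodic states with a Ginzburg--Landau energy.
\item Use the exchange to bound $\Gamma_L$ on $\{|x'|\le R\}$, uniformly in $L$.
\item Let $L\to\infty$.
\end{enumerate}
Sections~\ref{s:exist} and~\ref{s:prop} carry out the first step, in a form that also covers
periodic states. They use standard tools. Section~\ref{s:energy} contains the second step,
and Section~\ref{s:limit} the last two. We prove Theorem~\ref{thm:waves} in
Section~\ref{s:waves} and list some remaining questions in Section~\ref{s:disc}.

\section{Existence of minimizers for the truncated problem}\label{s:exist}
\subsection{Notation}

Besides the confined setting we use a \textit{periodic} one. There, operators commute with
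translations in $(\ell\Z)^m\times\R^{d-m}$, we take $U=0$ and
$\Omega=[-\ell/2,\ell/2]^m\times[0,1]^{d-m}$, and we also allow $m=d=3$.
Formulas \eqref{tau} and \eqref{F} are unchanged.

Let $A=p^2+U+1$ and $\jp=(1+p^2)^{1/2}$. Traces such as $\tau(A\gamma)$ are taken in the
form sense. We write $\cP_\ell$ for the set of all periodic states with
$\tau(A\gamma)<\infty$. No symmetry is required of them.

In both settings, the Fourier transform in $x''$ (and the Bloch transform in $x'$, if
periodic) turns our operators into direct integrals, and $\tau$ into the integral of the
traces on the fibers. On each fiber $A$ has discrete spectrum, and $\tau(A^{-7})<\infty$.
We write $\|B\|$ for the operator norm and
\[
\|B\|_2^2=\tau(B^*B)=\int_\Omega\int_{\R^d}|B(x,y)|^2\,dx\,dy .
\]
Norms of functions are taken over $\Omega$. Functions such as $\Psi$ act by multiplication,
except that $V$ and $|V|^{1/2}$ multiply a kernel by their value at $x-y$.

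Put $Z=\Gamma-\diag(0,1)$. Then
\begin{equation}\label{N}
0\le N:=\Gamma(1-\Gamma)=\diag(\gamma,\bar\gamma)-Z^2,\qquad
N_{11}=\overline{N_{22}}=\gamma-\gamma^2-\alpha\alpha^* .
\end{equation}
In particular $\int(|\gamma(x,y)|^2+|\alpha(x,y)|^2)\,dx\le\rho(y)$.

Define $\sigma$ on $[0,\frac14]$ by $s(t)=\sigma(t(1-t))$, so that $s(\Gamma)=\sigma(N)$.
With $z=\sqrt{1-4\nu}$,
\begin{equation}\label{sigma}
\sigma'(\nu)=\frac{2\operatorname{artanh}z}{z}=\int_0^1\frac{2\,d\lambda}{1-\lambda^2z^2},
\qquad \sigma''\le-\frac83,\qquad \sigma(\nu)\le C\nu^{15/16}.
\end{equation}

\subsection{Analysis}

Let $|c|\le1$, with $c=0$ in the confined setting. Put $h'=h+U-cp_1$ and
\[
G(\Gamma)=\tau(h'\gamma)-\tfrac T2\,\tau(s(\Gamma)).
\]
This functional is convex. In the next lemma, constants may depend on $L$ or $\ell$.

\begin{lemma}\label{l:direct}
On $\cA_L$ or $\cP_\ell$ we have $G(\Gamma)\ge\frac12\tau(A\gamma)-C$, and
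$\|\alpha\|_2^2\le\eps\tau(A\gamma)+C_\eps$ for every $\eps>0$.
If $\tau(A\gamma_j)$ is bounded, then a subsequence of $\Gamma_j$ converges weakly to a
state $\Gamma$ in the same class, with
\[
\||V|^{1/2}(\alpha_j-\alpha)\|_2\to0,\qquad G(\Gamma)\le\liminf G(\Gamma_j).
\]
\end{lemma}

\begin{proof}
The projection $\Pi_\Lambda=\one(A\le\Lambda)$ has finite trace, and
$\|\alpha\|_2^2\le\tau(\gamma)\le\tau(\Pi_\Lambda)+\tau(A\gamma)/\Lambda$.
Jensen's and H\"older's inequalities in an eigenbasis of $A$ give
\begin{equation}\label{78}
\tau(N^{7/8})\le C\,\tau(A\gamma)^{7/8}\,\tau(A^{-7})^{1/8}.
\end{equation}
With \eqref{sigma}, these prove the two bounds.

By \eqref{N}, $\|A^{1/2}Z_j\|_2$ is bounded, so we may assume that $Z_j\rightharpoonup Z$ in
this norm. The limit is a state with the same symmetries. Since
$\tau(A\gamma)=\sup_\Lambda\tau(A\Pi_\Lambda\gamma)$, this quantity is lower semicontinuous.
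The symmetric kernels $\alpha_j$ are bounded in $H^1$ and in $L^2$ with weight $U(x)+U(y)$.
As $V$ decays, Rellich's theorem gives the convergence of $|V|^{1/2}\alpha_j$.

To treat $G$, we may assume by convexity and Mazur's lemma that $Z_j\to Z$ strongly.
Replacing $\gamma_j$ by $\Pi_\Lambda\gamma_j\Pi_\Lambda$ makes an error
$O(\Lambda^{-1/2})$, both in trace norm and in $c\,\tau(p_1\gamma_j)$. So the latter
converges, and $\gamma_j\to\gamma$, $N_j\to N$ in trace norm. Write
\[
\sigma=(\sigma-\sigma(\eps))_++\min(\sigma,\sigma(\eps)).
\]
The first function is Lipschitz, so its trace at $N_j$ converges, by Lidskii's inequality.
The second is at most $C\eps^{1/16}\nu^{7/8}$, so its trace is uniformly small by
\eqref{78}. Hence $\tau(\sigma(N_j))\to\tau(\sigma(N))$.
\end{proof}

It follows that Problem~\ref{trunc} has a minimizer $\Gamma_L$.

\section{Properties of minimizers}\label{s:prop}

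In this section $H=H_\Gamma+\diag(U,-U)-cp_1$. Its diagonal blocks are $h'$ and
$-\overline{h'}$. From
\begin{equation}\label{Delta}
\Delta=2(2\pi)^{-d/2}\int\widehat V(k)\,e^{ik\cdot x}\alpha\,e^{-ik\cdot x}\,dk
\end{equation}
and the same formula for $x_jV$, we see that $\|\Delta\|$ and $\|[x_j,\Delta]\|$ are bounded
uniformly over all states.

\subsection{Euler--Lagrange equation}

\begin{lemma}\label{l:EL}
Let $\Gamma$ belong to $\cA_L$ or $\cP_\ell$. Suppose that for all $\Gamma'$ in the same class,
\begin{equation}\label{VI}
G(\Gamma')-G(\Gamma)+\re\tau(\Delta^*(\alpha'-\alpha))\ge0 .
\end{equation}
Then $\Gamma=f_T(H)$.
\end{lemma}

\begin{proof}
Let $\Pi=\one(|H|\le\Lambda)$. The operator $A\Pi$ is bounded. By the min--max principle on
each fiber, $\tau(\Pi)<\infty$. Define
\[
\Gamma'=\Pi^\perp\Gamma\Pi^\perp+\Pi f_T(H),
\]
where for $T=0$ we use the step function with $f_0(0)=\frac12$. The antiunitary map
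$(\phi_1,\phi_2)\mapsto(\bar\phi_2,\bar\phi_1)$ takes $H$ to $-H$ and $\Gamma$ to $1-\Gamma$.
Since $f_T(-t)=1-f_T(t)$, it takes $\Gamma'$ to $1-\Gamma'$. So $\Gamma'$ is a state, and it
inherits the symmetries of $\Gamma$.

Both $A^{1/2}\Pi$ and $A^{1/2}\Gamma\Pi$ have finite norm $\|\cdot\|_2$. Therefore
$A^{1/2}(\Gamma'-\Gamma)A^{1/2}$ has finite trace norm, and $\Gamma'$ is admissible.
By cyclicity, the linear terms in \eqref{VI} add up to
$\frac12\tau(H\Pi(\Gamma'-\Gamma)\Pi)$. Concavity gives
$\tau(s(\Gamma))\le\tau(s(\Pi\Gamma\Pi))+\tau(s(\Pi^\perp\Gamma\Pi^\perp))$.
Thus \eqref{VI} implies that
\[
B\mapsto\tau(HB)-T\tau(s(B))
\]
is no larger at $B=\Pi\Gamma\Pi$ than at $B=\Pi f_T(H)$. On each fiber $\Pi$ has finite rank.
By the Gibbs variational principle, the minimizers over $0\le B\le\Pi$ are exactly the
solutions of $B=f_T(H)$ on the range of $\Pi$. Now let $\Lambda\to\infty$.
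\end{proof}

\subsection{Density bound and compactness}

\begin{lemma}\label{l:density}
If $\Gamma=f_T(H)$, then $\rho\le C$ and $\|\jp\alpha\|\le C$, with $C$ depending only on
$d,\mu,V,T$.
\end{lemma}

\begin{proof}
Let $M=|\mu|+2$, so that $h'+M\ge1+p^2/2$. Let $\pi$ be the projection onto the first
component, let $W$ be the off-diagonal part of $H$, and put $X=\pi\one(H\le0)$.
Since $\pi H=h'\pi+\pi W$, on the domain of $H$ we have
\[
(h'+M)X+X|H|=B:=\pi(M-W)\one(H\le0).
\]
Consequently $X=\int_0^\infty e^{-t(h'+M)}Be^{-t|H|}\,dt$, and $\|(h'+M)^{7/8}X\|\le C$.

Next put $Y=\pi\Gamma^{1/2}\one(H>0)$. Since $tf_T(t)^{1/2}$ is bounded for $t>0$, we have
$\|(h'+M)Y\|\le C$. Hence
\[
\alpha\alpha^*\le\gamma\le XX^*+YY^*\le C(h'+M)^{-7/4}.
\]
This bounds $\|\jp\alpha\|$. Since $U\ge0$, the heat kernel of $h'+M$ is at most
$Ct^{-d/2}e^{-t}$ in modulus. As $7/4>d/2$, the kernel of $(h'+M)^{-7/4}$ is bounded, and
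so is $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trunc}]
Compare $\Gamma_L$ with $(1-t)\Gamma_L+t\Gamma'$, use the convexity of $G$, and let
$t\to0$. This gives \eqref{VI}. Apply Lemmas~\ref{l:EL} and~\ref{l:density}.
\end{proof}

\begin{lemma}\label{l:limit}
Let $\Gamma_j=f_T(H_j)$, with $c$ fixed and either $U_j=0$ or $U_j=U_{L_j}$, $L_j\to\infty$.
Then a subsequence converges weakly to a solution of $\Gamma=f_T(H_\Gamma-cp_1)$.
The kernels $\gamma_j,\alpha_j$ converge weakly in $L^2_{\rm loc}$, and $\Psi_j\to\Psi$ in
$C^1_{\rm loc}$.
\end{lemma}

\begin{proof}
Take a limit $\Gamma$ in the weak operator topology. The last two assertions follow from the
uniform bounds on $\rho_j$ and on the derivatives of $\Psi_j$.

Let $\phi\in C_c^\infty$. By \eqref{Delta} and Lemma~\ref{l:density}, $\Delta_j\phi$ converges
weakly to $\Delta\phi$ and is bounded in $H^1$. Also $|x|\Delta_j\phi$ is bounded in $L^2$.
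So the convergence is strong. Thus $H_j\to H_\Gamma-cp_1=:H$ on the common core
$C_c^\infty$. By \cite[Theorems VIII.25 and VIII.20]{RS}, $g(H_j)\to g(H)$ strongly for every
bounded continuous $g$.

If $T>0$, take $g=f_T$. If $T=0$, pass to the limit in $\Gamma_jg(H_j)=0$ and
$(1-\Gamma_j)g(-H_j)=0$ for $g\in C_c(0,\infty)$.
\end{proof}

\section{Energy of periodic states}\label{s:energy}

For $\Gamma\in\cP_\ell$, let $\cE(\Gamma)=\cF(\Gamma)-\cF(\Gamma_0)$. From now on, constants
(including those implied by $\lesssim$) are independent of $\ell$ and $L$. If $\phi$ is
convolution with a Schwartz function and $f$ is periodic, then
\begin{equation}\label{comm}
\|\jp[\phi,f]\|_2\lesssim\|\nabla f\|_2 ,
\end{equation}
as one sees from the kernel $\phi(x-y)(f(y)-f(x))$.

\subsection{Lower bound}

Step 1 below is a form of the relative entropy inequality of \cite{FHSS}; compare
\cite{HS,DGHL}. The decomposition in Step 2 is modeled on the one used near $T_c$ in
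\cite{FHSS}.

\begin{lemma}\label{l:lower}
For every $\Gamma\in\cP_\ell$,
\[
\|\nabla\Psi\|_2^2+\|1-|\Psi|^2\|_2^2+\|\jp(\gamma-\gamma_0)\|_2^2
+\|\jp(\alpha-\alpha_0\Psi)\|_2^2\lesssim\cE(\Gamma).
\]
If $T=0$, then moreover
\begin{equation}\label{E0}
\cE(\Gamma)=\|K^{1/2}(\gamma-\gamma_0)\|_2^2+\langle\alpha,(K+V)\alpha\rangle
+\tfrac12\tau(KN),
\end{equation}
where $K$ acts on the variable $x$ of $\alpha(x,y)$. All three terms are nonnegative.
\end{lemma}

\begin{proof}
{\bf Step 1.} From \eqref{N} and $h-K=-2K\gamma_0$ we get
\[
\cF(\Gamma)=\|K^{1/2}(\gamma-\gamma_0)\|_2^2+\langle\alpha,(K+V)\alpha\rangle
+\tfrac12\tau(KN-T\sigma(N))-\tau(K\gamma_0^2).
\]
The second term is nonnegative, by (H2) applied for each fixed $y$, and it vanishes for
$\Gamma_0$. If $T=0$, then $N_0=\Gamma_0(1-\Gamma_0)=0$, which gives \eqref{E0}. In that case
also $\tau(KN)\gtrsim\|N\|_2^2$.

If $T>0$, then $N_0=\frac14(1-\tanh^2(E/2T))$ is a scalar multiplier, and $T\sigma'(N_0)=K$
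by \eqref{sigma}. For each value of $p$ and each $\nu\in[0,\frac14]$, therefore,
\[
K\nu-T\sigma(\nu)\ge KN_0-T\sigma(N_0)+\tfrac43T(\nu-N_0)^2 .
\]
On each fiber, integrate this against the spectral measure of $N$ in the plane wave of
momentum $p$, and sum over plane waves. For every $T\ge0$ we conclude that
\begin{equation}\label{three}
\|\jp(\gamma-\gamma_0)\|_2^2+\langle\alpha,(K+V)\alpha\rangle+\|N-N_0\|_2^2\lesssim\cE .
\end{equation}

{\bf Step 2.} Write $\alpha(\cdot,y)=\psi(y)\alpha_0(\cdot-y)+\xi(\cdot,y)$, with the two
terms orthogonal. The essential spectrum of $K+V$ begins at $\inf K>0$. So (H2) gives
$K+V\gtrsim\jp^2$ on the complement of $\alpha_0$, and $\|\jp\xi\|_2^2\lesssim\cE$.

Since $\alpha=\alpha_0\psi+\xi$ equals its transpose, $\|[\alpha_0,\psi]\|_2\le2\|\xi\|_2$.
In terms of the orthonormal Fourier coefficients $\psi_k$,
\[
\|[\alpha_0,\psi]\|_2^2=2\sum_k|\psi_k|^2\int\alpha_0(z)^2(1-\cos k\cdot z)\,dz
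\gtrsim\sum_k\min(1,|k|^2)|\psi_k|^2 .
\]
On the other hand $\Psi=\eta*\psi+r$, where
$\eta=u\cdot(\alpha_0u)/\langle u,\alpha_0u\rangle$ is a test function of integral one.
The remainder $r$ comes from $\xi$, and $\|r\|_{H^1}\lesssim\|\xi\|_2$ by Cauchy--Schwarz.
Hence $\|\Psi-\psi\|_2^2+\|\nabla\Psi\|_2^2\lesssim\cE$. It follows that
$\xi'=\alpha-\alpha_0\Psi$ satisfies $\|\jp\xi'\|_2^2\lesssim\cE$.

{\bf Step 3.} The upper left block of $N-N_0$, together with \eqref{three}, shows that
$\|\alpha\alpha^*-\alpha_0^2\|_2^2\lesssim\cE$. Let $f=1-|\Psi|^2$. Since $\Psi$ is bounded and
\[
\alpha\alpha^*-\alpha_0|\Psi|^2\alpha_0=\xi'\alpha^*+\alpha_0\Psi\xi'^*,
\]
we get $\|\alpha_0f\alpha_0\|_2^2\lesssim\cE$. By \eqref{comm},
$\|\alpha_0^2f\|_2^2\lesssim\cE$ as well. Finally,
$\|\alpha_0^2f\|_2=\|\alpha_0*\alpha_0\|_{L^2(\R^d)}\|f\|_2$, and the first factor is not zero.
\end{proof}

\subsection{Trial states}

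The function $s$ is operator concave on $[0,1]$. Jensen's operator inequality \cite{HP}
therefore gives
\begin{equation}\label{jensen}
s\Big(\sum_jB_j\Gamma_jB_j^*\Big)\ge\sum_jB_js(\Gamma_j)B_j^*
\qquad\text{if }\ \sum_jB_jB_j^*=1,\quad 0\le\Gamma_j\le1 .
\end{equation}
Let $P(\Gamma)=\tau(p_1\gamma)$ denote the momentum.

\begin{lemma}\label{l:trial}
Let $(\omega,g):\R^m\to\C\times\R$ be periodic and Lipschitz, with $|\omega|^2+g^2=1$.
There is a state $\Gamma[\omega,g]\in\cP_\ell$ with kernels
\[
\gamma=\gamma_0(x-y)\frac{1+\omega(x)\bar\omega(y)+g(x)g(y)}2,\qquad
\alpha=\alpha_0(x-y)\frac{\omega(x)+\omega(y)}2 .
\]
It has density $\rho_0$ and satisfies
\[
\cE\lesssim\int_\Omega|\nabla\omega|^2+|\nabla g|^2+g^2,\qquad
P=\frac{\rho_0}2\int_\Omega\im(\bar\omega\,\partial_1\omega).
\]
\end{lemma}

\begin{proof}
Let $(b_1,b_2,b_3,b_4)=\frac12(1+\omega,\,i(1-\omega),\,g,\,ig)$ and
$B_j=\diag(b_j,\bar b_j)$. Then $\sum|b_j|^2=1$, and $\sum B_j\Gamma_0B_j^*$ is a state with
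the stated kernels. By \eqref{jensen}, its entropy is at least that of $\Gamma_0$.
Since $\gamma_0$ is even, its kinetic energy exceeds that of $\Gamma_0$ by
$\rho_0\sum\|\nabla b_j\|_2^2$, and its momentum is
$\rho_0\sum\int\im(\bar b_j\partial_1b_j)$. For the interaction term, use
\[
\tfrac14|\omega(x)+\omega(y)|^2=1-\tfrac12\big(g(x)^2+g(y)^2\big)
-\tfrac14|\omega(x)-\omega(y)|^2 .\qedhere
\]
\end{proof}

\section{Passing to the limit: proof of Theorem~\ref{thm:static}}\label{s:limit}

Let $\vartheta(r)=\frac\pi2\min(r,1)$ and $R\ge r_0+2$. On $[-4R,4R]^m$ put
\[
(\omega,g)=\big(\Theta\sin\vartheta(|x'|),\ \cos\vartheta(|x'|)\big),
\]
and extend this map by even reflection across the faces. The result is Lipschitz and has
period $\ell=16R$. By Lemma~\ref{l:trial}, the states $\Gamma_\pm=\Gamma[\pm\omega,g]$ satisfy
\begin{equation}\label{trialE}
\cE(\Gamma_\pm)\lesssim(\log R)^{m-1}.
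\end{equation}
For $S\subset\R^m$, we measure the defect of a symmetric state on $S\times\R^{d-m}$ by
\[
D(\Gamma;S)=\int_S\Big(|\nabla\Psi|^2+(1-|\Psi|^2)^2\Big)dx'
+\|\one_S(\gamma-\gamma_0)\one_S\|_2^2+\|\one_S(\alpha-\alpha_0\Psi)\one_S\|_2^2 .
\]
This is superadditive over disjoint sets. We abbreviate $D(\Gamma;\{|x'|\le R\})$ to
$D(\Gamma;R)$.

\begin{lemma}[exchange]\label{l:exchange}
Let $L\ge3R$, and let $S=\{r\le|x'|\le r+\delta\}$ with $\delta\ge1$ and
$2R\le r<r+\delta\le3R$. Then, for either sign,
\[
D(\Gamma_L;R)\lesssim(\log R)^{m-1}+\frac{R^{m-1}}\delta
+\|\one_S(\alpha_L-\alpha_\pm)\one_S\|_2^2 .
\]
\end{lemma}

\begin{proof}
{\bf Step 1.} Write $\Gamma=\Gamma_L$ and $\Gamma_*=\Gamma_\pm$. Choose smooth radial
functions $\chi,\tilde\chi\ge0$ of $x'$ with $\chi^2+\tilde\chi^2=1$ and gradients
$O(1/\delta)$, such that $\chi=1$ for $|x'|\le r$ and $\chi=0$ for $|x'|\ge r+\delta$.
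Let a subscript $z\in(\ell\Z)^m$ denote translation by $z$, and put
$\chi_\sharp=\prod_z\tilde\chi_z$. Define
\[
\Gamma'=\chi\Gamma_*\chi+\tilde\chi\Gamma\tilde\chi\in\cA_L,\qquad
\Gamma''=\sum_z(\chi\Gamma\chi)_z+\chi_\sharp\Gamma_*\chi_\sharp\in\cP_\ell .
\]
Here $\Gamma'$ is symmetric because $\chi$ is supported in $[-4R,4R]^m$.
All four states have uniformly bounded density. Below, functionals of $\Gamma,\Gamma'$ are
taken in the confined setting, and those of $\Gamma_*,\Gamma''$ in the periodic one.

{\bf Step 2.} Let
$G(\chi,\Gamma)=\tau((h+U)\chi\gamma\chi)-\frac T2\tau(\chi s(\Gamma)\chi)$.
Since $U=0$ on the support of $\chi$, terms localized by $\chi$ have the same value in both
settings. By \eqref{jensen},
\[
G(\Gamma')\le G(\chi,\Gamma_*)+G(\tilde\chi,\Gamma),\qquad
G(\Gamma'')\le G(\chi,\Gamma)+G(\chi_\sharp,\Gamma_*).
\]
Add these inequalities and use the IMS formula
$\chi p^2\chi+\tilde\chi p^2\tilde\chi=p^2+|\nabla\chi|^2+|\nabla\tilde\chi|^2$.
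Since $|S|\lesssim R^{m-1}\delta$, we find
\begin{equation}\label{one}
G(\Gamma')+G(\Gamma'')\le G(\Gamma)+G(\Gamma_*)+CR^{m-1}/\delta .
\end{equation}

{\bf Step 3.} Put $a=\chi(x)\chi(y)$ and $\tilde a=\tilde\chi(x)\tilde\chi(y)$.
Then $\alpha'=a\alpha_*+\tilde a\alpha$. If $y$ lies in the period cell, then
$\alpha''=a\alpha+\tilde a\alpha_*$ unless $|x-y|\ge5R$. If $y'\notin[-8R,8R]^m$, then
$\alpha'=\alpha$ unless $|x'|\le3R$, and in that case again $|x-y|\ge5R$.
By the density bounds, these exceptional pairs change the interaction energies by at most
$CR^m\sup_{|z|\ge5R}|V(z)|\le C$. For the other pairs we use
\[
|a\alpha_*+\tilde a\alpha|^2+|a\alpha+\tilde a\alpha_*|^2
=(a+\tilde a)^2(|\alpha|^2+|\alpha_*|^2)-2a\tilde a|\alpha-\alpha_*|^2 .
\]
The product $a\tilde a$ vanishes unless $x',y'\in S$. Moreover
\[
1-a-\tilde a=\tfrac12(\chi(x)-\chi(y))^2+\tfrac12(\tilde\chi(x)-\tilde\chi(y))^2
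\]
is $O(|x-y|^2/\delta^2)$, and it vanishes unless $|x-y|\ge\dist(y',S)$. Thus
\[
|V(x-y)|\,\big(1-(a+\tilde a)^2\big)\lesssim\delta^{-2}(1+\dist(y',S))^{-3}.
\]
The right side has integral $O(R^{m-1}/\delta)$ in $y'$. Using the density bounds once more
and adding \eqref{one}, we obtain
\[
\cF(\Gamma')+\cF(\Gamma'')\le\cF(\Gamma)+\cF(\Gamma_*)
+C\Big(1+\frac{R^{m-1}}\delta+\|\one_S(\alpha-\alpha_*)\one_S\|_2^2\Big).
\]

{\bf Step 4.} By minimality, $\cF(\Gamma')\ge\cF(\Gamma)$. With \eqref{trialE}, this bounds
$\cE(\Gamma'')$ by the right side of the lemma. The kernels of $\Gamma''$ and $\Gamma$ agree
for $|x'|,|y'|\le2R$, so their order parameters agree for $|x'|\le R$.
Lemma~\ref{l:lower} gives $D(\Gamma;R)\lesssim\cE(\Gamma'')$.
\end{proof}

\begin{proposition}\label{p:growth}
For large $R$, $\ \overline D(R):=\limsup_{L\to\infty}D(\Gamma_L;R)\lesssim(\log R)^{m-1}$.
\end{proposition}

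\begin{proof}
First take $\delta=1$ in Lemma~\ref{l:exchange}. The last term there is $O(|S|)$ by the
density bounds, so
\begin{equation}\label{crude}
D(\Gamma_L;R)\le C_1R^{m-1}\qquad\text{for }L\ge3R .
\end{equation}
This settles the case $m=1$.

Let $m=2$ and $L\ge9R$. Let $M$ be a large integer, to be chosen independently of $R$, and
let $R\ge M$. Divide $\{2R\le|x'|\le3R\}$ into $M$ annuli of width $\delta=R/M$.
One of them, $S$, satisfies
\[
D(\Gamma_L;S)\le D(\Gamma_L;3R)/M\le3C_1R/M .
\]
Write $\Psi_L=q\Theta$. Since $q$ is uniformly Lipschitz, a zero of $q$ on $S$ would force
$\int_S(1-q^2)^2\gtrsim R$. For large $M$ this is impossible. Hence $q$ has a constant sign
$\pm$ on $S$, and $|q\mp1|\le|1-q^2|$ there. For $x',y'\in S$,
\[
\alpha_L-\alpha_\pm=(\alpha_L-\alpha_0\Psi_L)
+\alpha_0(x-y)\Big[(q(|y'|)\mp1)\Theta(y)\pm\tfrac12\big(\Theta(y)-\Theta(x)\big)\Big],
\]
and $|\Theta(y)-\Theta(x)|\lesssim|x-y|/R$. Therefore
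$\|\one_S(\alpha_L-\alpha_\pm)\one_S\|_2^2\lesssim D(\Gamma_L;S)+1$. Lemma~\ref{l:exchange}
now yields
\[
\overline D(R)\le C_2\Big(\log R+M+\frac1M\overline D(3R)\Big),
\]
with $C_2$ independent of $M$. Fix $M\ge9C_2$ and iterate. By \eqref{crude},
$9^{-j}\overline D(3^jR)\to0$, so
$\overline D(R)\lesssim\sum_{j\ge0}9^{-j}\log(3^jR)\lesssim\log R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:static}]
By Theorem~\ref{thm:trunc} and Lemma~\ref{l:limit}, a subsequence of $\Gamma_L$ converges to
a symmetric solution $\Gamma$ of \eqref{bdg}. Its density is bounded by
Lemma~\ref{l:density}. Weak lower semicontinuity and Proposition~\ref{p:growth} give
$D(\Gamma;R)\lesssim(\log R)^{m-1}$.

If $|1-q(r)^2|\ge\eps$ at some $r\ge1$, then the shell $\{r\le|x'|\le r+1\}$ contributes at
least $c_\eps r^{m-1}$ to $D$. This cannot happen for arbitrarily large $r$. So $q^2\to1$,
and $q$ tends to $1$ or $-1$. The map $\alpha\mapsto-\alpha$ preserves \eqref{bdg}, so we may
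assume that the limit is $1$. Then $|\Psi-\Theta|\le|1-q^2|$ for large $|x'|$, and
\eqref{asymp} follows from the bound on $D$.
\end{proof}

\section{Solitary waves}\label{s:waves}

Here we prove Theorem~\ref{thm:waves}. Throughout, $T=0$, $m=d=3$ and $\Gamma\in\cP_\ell$.
In particular $\Gamma_0$ is a projection. We look for a mountain pass of $\cE-cP$.

\subsection{Momentum}

\begin{lemma}\label{l:mom}
For every $\Gamma$ and every $\zeta\in\C$ with $|\zeta|=1$,
\begin{equation}\label{mom}
|P(\Gamma)|\lesssim\cE(\Gamma)+\big|\{x\in\Omega:|\Psi(x)-\zeta|>\tfrac12\}\big| .
\end{equation}
Moreover, one can choose $\zeta$ so that $\|\Psi-\zeta\|_6^6\lesssim\cE+\cE^3$.
\end{lemma}

\begin{proof}
Multiplying $\alpha$ by a constant phase, we may assume that $\zeta=1$. Let $\cE'$ be the
right side of \eqref{mom}. Fix a real function in $C_c^\infty(\C)$ that equals $\arg z$ for
$|z-1|\le\frac12$, and let $\theta$ be its composition with $\Psi$. By Lemma~\ref{l:lower},
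\[
\|\nabla\theta\|_\infty\lesssim1,\qquad
\|\nabla\theta\|_2^2+\|\Psi-e^{i\theta}\|_2^2\lesssim\cE' .
\]
Define a state $\tG=\Gamma_0+Q$ by $\tilde\gamma=e^{-i\theta/2}\gamma e^{i\theta/2}$ and
$\tilde\alpha=e^{-i\theta/2}\alpha e^{-i\theta/2}$. The upper blocks of $Q$ are
\begin{align*}
Q_1&=e^{-i\theta/2}(\gamma-\gamma_0)e^{i\theta/2}+e^{-i\theta/2}[\gamma_0,e^{i\theta/2}],\\
Q_2&=e^{-i\theta/2}(\alpha-\alpha_0e^{i\theta})e^{-i\theta/2}
+e^{-i\theta/2}[\alpha_0,e^{i\theta/2}].
\end{align*}
Multiplication by $e^{\pm i\theta/2}$ is bounded on $H^1$. So Lemma~\ref{l:lower},
\eqref{E0} and \eqref{comm} give, with $\widetilde N=\tG(1-\tG)$,
\begin{equation}\label{Qbound}
\|\jp Q\|_2^2+\tau(\jp^2\widetilde N)\lesssim\cE' .
\end{equation}

We have $P(\Gamma)=P(\tG)+\frac12\tau(\partial_1\theta\,Q_1)$, because
$\int_\Omega\partial_1\theta=0$. To estimate the first term we use the identity
$Q^2+\widetilde N=Q-\Gamma_0Q-Q\Gamma_0$, familiar from the Dirac sea \cite{BBHS}.
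Take its $2\times2$ diagonal entry at momentum $k$, multiply by $1-2\Gamma_0(k)$, and take
the matrix trace. The right side becomes $Q_1(k,k)-Q_1(-k,-k)$. Integrating against $k_1$,
we obtain
\begin{equation}\label{Pid}
P(\tG)=\tfrac12\tau\big(p_1(1-2\Gamma_0)(Q^2+\widetilde N)\big).
\end{equation}
This is $O(\cE')$ by \eqref{Qbound}. For the second term, \eqref{N} and
$\gamma_0=\gamma_0^2+\alpha_0^2$ give
\begin{equation}\label{Q1}
Q_1=(\gamma_0Q_1+Q_1\gamma_0+\alpha_0Q_2^*+Q_2\alpha_0)+(Q_1^2+Q_2Q_2^*)+\widetilde N_{11}.
\end{equation}
Hence
\[
|\tau(\partial_1\theta\,Q_1)|\lesssim\|\nabla\theta\|_2\|Q\|_2
+\|\nabla\theta\|_\infty\big(\|Q\|_2^2+\tau(\widetilde N)\big)\lesssim\cE' .
\]

For the last assertion, let $\Psi_{\rm av}$ be the mean of $\Psi$, and let $\zeta$ be a nearest
point on the unit circle. The Sobolev inequality on the torus is scale invariant, so
$\|\Psi-\Psi_{\rm av}\|_6^2\lesssim\cE$. Also
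$|\Psi_{\rm av}-\zeta|\le|\Psi-\Psi_{\rm av}|+\big||\Psi|-1\big|$ pointwise, and
$\||\Psi|-1\|_6^6\lesssim\cE$ because $\Psi$ is bounded.
\end{proof}

A large vortex ring has much more momentum than energy.

\begin{lemma}\label{l:ring}
For every $c_1>0$ and all large $\ell$, there is $\Gamma_1\in\cP_\ell$ with
$\cE(\Gamma_1)<c_1P(\Gamma_1)$, such that $\|\alpha_1-\alpha_0\|_2$ is bounded independently
of $\ell$.
\end{lemma}

\begin{proof}
Let $W(x)=\min(|x|^2,4)-1-ix_1(2-|x|)_+$. On $\{|x|\le2\}$, $|W|$ is comparable to the distance
from the circle $\{x_1=0,\ |x|=1\}$. For large $R$ put $z=RW(x/R)$ and
\[
(\omega,g)=\Big(\frac z{|z|}\sin\vartheta(|z|),\ \cos\vartheta(|z|)\Big).
\]
This map equals $(1,0)$ for $|x|\ge2R$, so it extends periodically when $\ell>4R$.
Let $\Gamma_1=\Gamma[\omega,g]$. Lemma~\ref{l:trial} gives
$\cE\lesssim\int_{|x|\le2R}(1+|z|)^{-2}\,dx\lesssim R\log R$.

The argument of $W$ increases by $2\pi$ along lines in the $x_1$ direction that pass through
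the unit disc, and by $0$ along the others. Its gradient is integrable. By dominated
convergence, $P/R^2\to\pi^2\rho_0$ as $R\to\infty$. Now fix $R$ large.
\end{proof}

\subsection{Periodic waves}

To avoid a minimax argument on the convex set $\cP_\ell$, we pass to a smooth functional on a
Hilbert space. Let $v=(2|V|)^{1/2}$. For a periodic kernel $w$ with $\|w\|_2<\infty$, define
\[
X(\Gamma,w)=\cE(\Gamma)+\|w-v\alpha\|_2^2,\qquad
\cG_c(w)=\min_{\Gamma\in\cP_\ell}\big\{X(\Gamma,w)-cP(\Gamma)\big\}.
\]
The minimum exists by Lemma~\ref{l:direct}. The function being minimized is affine in
$\Gamma$, apart from the term $\langle\alpha,(V+v^2)\alpha\rangle$, and $V+v^2\ge v^2/2$.
So the value $a(w)$ of $v\alpha$ at a minimizer is unique. Comparing minimizers for $w$ and
$w'$ gives
\[
\|a(w)-a(w')\|_2^2\le2\re\langle w-w',a(w)-a(w')\rangle .
\]
Hence $a$ is Lipschitz, and $\cG_c$ is $C^1$ with gradient $2(w-a(w))$. By
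Lemma~\ref{l:direct}, $a$ maps bounded sets to precompact sets. Thus bounded Palais--Smale
sequences have convergent subsequences.

We call $\Gamma$ \textit{critical} if it attains the minimum in $\cG_c(v\alpha)$, where
$\alpha$ is its own off-diagonal block. Each critical point of $\cG_c$ gives such a state.
The term $\|v(\alpha'-\alpha)\|_2^2$ is of second order, so a critical state satisfies
\eqref{VI}. By Lemma~\ref{l:EL}, it solves \eqref{tw}.

\begin{proposition}\label{p:periodic}
There is $c_0>0$ with the following property. For almost every $c\in(0,c_0)$, there are
$\ell_j\to\infty$ and critical states $\Gamma_j\in\cP_{\ell_j}$ with $\cE(\Gamma_j)>0$ and
$\sup_j\cE(\Gamma_j)<\infty$.
\end{proposition}

\begin{proof}
{\bf Step 1.} Let $e(w)=\cG_0(w)\ge0$. The function $\sqrt e$ is $1$-Lipschitz. We claim that,
for all $\Gamma$ and $w$,
\begin{equation}\label{key}
|P(\Gamma)|\le C_3\big(X(\Gamma,w)+e(w)^3\big).
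\end{equation}
Let $\Gamma'$ attain $e=e(w)$, and note that $e\le X=X(\Gamma,w)$. By Lemma~\ref{l:mom} there
is $\zeta$ with $\|\Psi'-\zeta\|_6^6\lesssim e+e^3$. Since $V\alpha_0=-K\alpha_0\neq0$,
Lemma~\ref{l:lower} gives
\[
\|\Psi-\Psi'\|_2^2\lesssim\|v(\alpha-\alpha')\|_2^2+\cE(\Gamma)+\cE(\Gamma')\lesssim X .
\]
So the set in \eqref{mom} has measure $O(X+e^3)$, which proves \eqref{key}.

Take $c_0\le\min(1,1/(4C_3))$. For $0<c\le c_0$,
\begin{equation}\label{geom}
X-cP\ge\tfrac34X-\tfrac14e^3,\qquad\text{and so}\qquad
\cG_c\ge\tfrac34e-\tfrac14e^3 .
\end{equation}

{\bf Step 2.} Fix $c_1\in(0,c_0)$ and take $\Gamma_1$ from Lemma~\ref{l:ring}.
Let $w_0=v\alpha_0$ and $w_1=v\alpha_1$. For $\lambda=1/c\in[1/c_0,1/c_1]$, put
\[
I_\lambda=\lambda\cG_{1/\lambda}=\min_\Gamma\{\lambda X-P\},\qquad
b_\ell(\lambda)=\inf_{\text{paths from $w_0$ to $w_1$}}\ \max I_\lambda .
\]
We have $I_\lambda(w_0)\le0$, $e(w_0)=0$ and $I_\lambda(w_1)<0$. By \eqref{geom}, $e(w_1)>1$.
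Every path therefore meets $\{e=1\}$, and $b_\ell(\lambda)\ge\lambda/2$. Testing with
$\Gamma_0$ along the segment gives $b_\ell(\lambda)\le\lambda\|w_1-w_0\|_2^2$, which is bounded
independently of $\ell$. Finally, for $t>0$,
\begin{equation}\label{mono}
I_{\lambda+t}\ge I_\lambda+te .
\end{equation}
Thus $b_\ell$ is nondecreasing. Apply Fatou's lemma to $b_\ell'$, with $\ell$ an integer.
For almost every $\lambda$ we obtain $M<\infty$ and $\ell_j\to\infty$ such that
$b_{\ell_j}'(\lambda)$ exists and is at most $M$.

{\bf Step 3.} Fix such a $\lambda$ and $\ell=\ell_j$, and write $b=b_\ell(\lambda)$.
For small $t>0$, set $\eps=(M+2)t$. There is a path on which $I_{\lambda+t}\le b+\eps$.
By \eqref{mono}, $I_\lambda\le b+\eps$ on this path, and the points where $I_\lambda\ge b-t$
lie in $\Sigma=\{e\le M+3\}$.

We use the quantitative deformation lemma \cite[Lemma 2.3]{W}. Suppose that
$\|\nabla I_\lambda\|\ge16\eps$ wherever $|I_\lambda-b|\le2\eps$ and
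$\dist(\cdot,\Sigma)\le1$. The lemma then provides a continuous map which does not increase
$I_\lambda$, fixes the points with $|I_\lambda-b|>2\eps$, and sends
$\Sigma\cap\{I_\lambda\le b+\eps\}$ into $\{I_\lambda\le b-\eps\}$. The image of our path would
lie in $\{I_\lambda\le b-t\}$, contrary to the definition of $b$.

Letting $t\to0$, we obtain a Palais--Smale sequence at level $b$ with
$e\le M':=(1+\sqrt{M+3})^2$. It is bounded, by Lemma~\ref{l:direct}. So there is a critical
state with $\cE-cP=cb\ge\frac12$ and $e(v\alpha)\le M'$. By \eqref{geom},
$\frac34\cE\le cb+\frac14M'^3$, a bound independent of $j$. By Lemma~\ref{l:mom},
$|P|\lesssim\cE+\cE^3$, so $\cE>0$. Since $c_1$ was arbitrary, the proof is complete.
\end{proof}

\subsection{Nonvanishing}

It remains to show that these waves do not spread out as $\ell_j\to\infty$.

\begin{lemma}\label{l:rigid}
After decreasing $c_0$, there is $\eta_0>0$, independent of $\ell$, such that every critical
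state with $0<c<c_0$ and $\|\Delta-\Delta_0\|\le\eta_0$ has $\cE=0$.
\end{lemma}

\begin{proof}
{\bf Step 1.} For small $c$ we have $|cp_1|\le K/2$. So $H_{\Gamma_0}-cp_1$ has a uniform gap
at $0$, and its negative spectral projection is $\Gamma_0$. If $\eta=\|\Delta-\Delta_0\|$ is
small, the resolvent formula shows that $\Gamma$ is a projection with
$\|\Gamma-\Gamma_0\|\lesssim\eta$. Hence $\|\Psi-1\|_{C^1}\lesssim\eta$, and the set in
\eqref{mom} is empty for $\zeta=1$. With $\theta$ and $Q$ as in the proof of
Lemma~\ref{l:mom},
\begin{equation}\label{small}
\|\theta\|_{C^1}+\|Q\|\lesssim\eta,\qquad
\|\nabla\theta\|_2^2+\|\jp Q\|_2^2+|P(\Gamma)|\lesssim\cE(\Gamma).
\end{equation}

{\bf Step 2.} Let $\Gamma_0+Q'\in\cP_\ell$ be any projection, and let $t\in\R$. Denote by
$J(t,Q')$ the value of $\cE-cP$ on the state obtained from $\Gamma_0+Q'$ by conjugation with
$\diag(e^{it\theta/2},e^{-it\theta/2})$. Thus $J(1,Q)=\cE(\Gamma)-cP(\Gamma)$.
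By \eqref{E0}, \eqref{Pid} and the gap equation,
\begin{align*}
J(t,Q')={}&\|K^{1/2}Q_1'\|_2^2+\langle Q_2',(K+V)Q_2'\rangle
-\tfrac c2\tau\big(p_1(1-2\Gamma_0)Q'^2\big)+\tfrac{t^2}4\rho_0\|\nabla\theta\|_2^2\\
&+\tau\Big(\big[\tfrac t2(\nabla\theta\cdot p+p\cdot\nabla\theta-c\,\partial_1\theta)
+\tfrac{t^2}4|\nabla\theta|^2\big]Q_1'\Big).
\end{align*}
In the last trace, replace $Q_1'$ by the right side of \eqref{Q1}, where now
$\widetilde N=0$. This exhibits $J$ as a polynomial in $(t,Q')$, continuous for the norm
$\|\jp Q'\|_2$, with no constant or linear term. Let $J_2$ be its quadratic part.
For $|t|\le2$, each of the cubic and quartic terms is bounded by
\begin{equation}\label{cubic}
C\|\nabla\theta\|_\infty\big(\|\nabla\theta\|_2+\|\jp Q'\|_2\big)\|\jp Q'\|_2 .
\end{equation}
By \eqref{small}, the derivative of $J$ in $Q'$ at $(1,Q)$ has norm $O(\cE^{1/2})$.

{\bf Step 3.} We now dilate $(1,Q)$ as nearly as the constraint allows. Let
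$Y=[\tG,\Gamma_0]=[Q,\Gamma_0]$, which is skew-adjoint, and put
$Q(s)=e^{sY}\tG e^{-sY}-\Gamma_0$. Since $Y=[1-\tG,1-\Gamma_0]$, the projection
$\Gamma_0+Q(s)$ is a state. The formula
\[
Q(s)=(e^{sY}-1)\tG e^{-sY}+Qe^{-sY}+\Gamma_0(e^{-sY}-1)
\]
shows that $Q(s)$ is smooth in the norm $\|\jp\,\cdot\,\|_2$. By \eqref{N}, the state then
belongs to $\cP_\ell$. A direct computation with the two projections gives
\[
\dot Q(0)=[Y,\tG]=Q-Q^2(2\tG-1),\qquad\text{so}\qquad
\|\jp(\dot Q(0)-Q)\|_2\lesssim\eta\,\cE^{1/2}.
\]
Because $\Gamma$ is critical, $J(1+s,Q(s))\ge J(1,Q)-O(s^2)$. The derivative at $s=0$
therefore vanishes. Euler's identity for homogeneous polynomials, \eqref{small} and
\eqref{cubic} give
\[
0=2J_2(1,Q)+O(\eta\cE)=2(\cE-cP)+O(\eta\cE)=\big(2+O(c+\eta)\big)\cE .
\]
For small $c_0$ and $\eta_0$, this forces $\cE=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:waves}]
Take $c$ and $\Gamma_j$ from Proposition~\ref{p:periodic}. By Lemma~\ref{l:mom}, after
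multiplying $\alpha_j$ by a constant phase, we may assume that $\|\Psi_j-1\|_6$ is bounded.
By Lemma~\ref{l:rigid}, $\|\Delta_j-\Delta_0\|>\eta_0$.

Let $\square_k$, $k\in\Z^3$, be the unit cubes. Schur's test gives
\[
\|\Delta_j-\Delta_0\|\lesssim\sup_k\sum_{k'}(1+|k-k'|)^{-4}
\|\alpha_j-\alpha_0\|_{L^2(\square_k\times\square_{k'})}.
\]
The norms on the right are uniformly bounded, by Lemma~\ref{l:density}. So after translating
$\Gamma_j$, there are a fixed ball $B$ and $\eta_1>0$ with
$\|\alpha_j-\alpha_0\|_{L^2(B\times B)}\ge\eta_1$.

By Lemma~\ref{l:limit}, a subsequence converges to a solution $\Gamma$ of \eqref{tw}.
By Lemma~\ref{l:lower}, the symmetric kernels $\alpha_j$ are bounded in $H^1(B\times B)$.
They converge strongly in $L^2(B\times B)$, and hence $\alpha\ne\alpha_0$.
Finally, the period cells centered at the origin exhaust $\R^3$. The bounds of
Lemma~\ref{l:lower} and the $L^6$ bound pass to the limit by lower semicontinuity.
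This gives \eqref{local} and the assertions on the kernels.
\end{proof}

\section{Discussion}\label{s:disc}

We have worked with a neutral superfluid and, as is customary \cite{FHSS,HS}, without the
direct and exchange terms. For a vortex in a superconductor one would couple \eqref{bdg} to
Amp\`ere's law, as in \cite{CS}. This would require a gauge-covariant version of
Lemma~\ref{l:lower}, which we have not attempted.

Our vortices are obtained by minimizing within a symmetry class, so the proof says nothing
about their stability or uniqueness. By analogy with Ginzburg--Landau theory, we expect
stability only for $|n|=1$. At $T=0$ we have not excluded zero modes of the BdG operator,
and the state may be mixed on these.

Theorem~\ref{thm:waves} leaves the shape of the waves undetermined. We expect them to be
vortex rings when $c$ is small, and to exist at all speeds below the Landau critical speed.
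For the planar Gross--Pitaevskii equation, the exceptional null set of speeds in \cite{BR}
was recently removed in \cite{GLQW}. It would be interesting to do the same here.

\end{document}
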